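# Nash flows over time with varying inflow: uniqueness, non-uniqueness, and infinitely many phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver, Sering and Vargas Koch proved that Nash flows over time with piecewise-constant inflow have unique arrival times, which depend continuously on the initial state. We extend this to a class of inflows containing all locally bounded, piecewise monotone functions. We also extend their steady-state theorem to fluctuating inflows. Some restriction on the inflow is necessary: an eight-node network with a positive $C^\infty$ inflow has a continuum of equilibria with different journey times. For constant inflow, we exhibit a six-node network whose equilibrium has infinitely many phases. Finally, the dependence on the initial state need not be Lipschitz, and no Hölder exponent is valid for all networks.

## 1. Introduction

We work in the Vickrey fluid queueing model. A network is a digraph $G=(V,E)$ with source $s$, sink $t$, capacities $\nu_e>0$ and transit times $\tau_e\ge0$. Every node is reachable from $s$ and can reach $t$, and no cycle has zero transit time. Flow enters at a locally integrable rate $u(\theta)\ge0$.

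In a Nash flow over time, every particle takes a quickest route. The label $\ell_v(\theta)$ is the earliest arrival time at $v$ for a particle leaving $s$ at time $\theta$. Uniqueness always refers to the *trajectory* $\ell$. As in [OSV], trajectories may start from any feasible labeling, not only that of the empty network (see Section 2).

### Previous results

Koch and Skutella [KS] described equilibria by thin flows and constructed them one linear *phase* at a time. Cominetti, Correa and Larré [CCL] proved existence. For piecewise-constant inflow, they also proved uniqueness among right-continuous equilibria.

To my knowledge, the strongest results for general networks are those of Olver, Sering and Vargas Koch [OSV]:

- For piecewise-constant inflow, the trajectory is unique and depends continuously on its initial labeling.
- For constant inflow $u_0>0$, it is also continuous in the network parameters.
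- For constant inflow $u_0>0$, the derivative $\ell'$ eventually equals a fixed *steady-state direction* $\lambda$. This extends [CCO].

The sequel [OSV2] proves convergence of approximate equilibria, again for constant inflow. Recent work still assumes piecewise-constant [CDW] or constant [GRV] inflow. Non-uniqueness was known with several origin–destination pairs [I].

The conclusion of [OSV] asks, among other things, three questions.

1. Do uniqueness and continuity hold for general well-behaved inflows?
2. Is the number of phases finite?
3. Is the distance between two trajectories bounded linearly in their initial distance?

### New results

In Section 2 we define a finite set $\mathcal U\subset[0,\infty)$ of *critical rates*, depending only on the graph and the capacities. Call $u$ **tame** if, for every $\theta_0\ge0$:

- the right limit $u_0=u(\theta_0+)$ exists and is finite;
- if $u_0\in\mathcal U$, then on some interval $(\theta_0,\theta_0+\eta)$ either $u\ge u_0$ throughout or $u\le u_0$ throughout.

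Locally bounded, piecewise monotone inflows are tame in every network. These include piecewise linear and piecewise polynomial inflows, and real-analytic inflows. The inflow may vanish. Moreover, if $u$ has locally bounded variation, then $cu$ is tame for almost every $c>0$ (Section 4).

**Theorem 1.** *In every network the following hold.*

*(a) For tame $u$, there is exactly one trajectory $\ell$ from each feasible labeling.*

*(b) This trajectory is jointly continuous in all the data. Let $\ell^i$ be any trajectories for data $(\nu^i,\tau^i,u^i)$, where the $u^i$ need not be tame. Suppose $\nu^i\to\nu$, $\tau^i\to\tau$, $\ell^i(0)\to\ell(0)$, and $u^i\to u$ weakly in $L^1$ on bounded intervals. Then $\ell^i\to\ell$ uniformly on bounded intervals.*

*(c) Let $u_0>0$ have steady-state direction $\lambda$. There are $\varepsilon,M>0$ such that, if a measurable inflow eventually satisfies $|u-u_0|\le\varepsilon$, then each of its trajectories satisfies*
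$$\|\ell'(\theta)-\lambda\|_\infty\le M|u(\theta)-u_0|\quad\text{for almost all sufficiently large }\theta .$$

Smoothness cannot replace tameness.

**Theorem 2.** *There are an acyclic network with 8 nodes and a positive $C^\infty$ inflow that admit a continuum of Nash flows from the empty network, with pairwise different journey-time functions $\ell_t(\theta)-\theta$. The inflow can be chosen constant outside an arbitrarily short interval, and arbitrarily close to that constant in any given $C^m$ norm.*

The second and third questions have negative answers.

**Theorem 3.** *There is an acyclic network with 6 nodes, 8 arcs, rational data and constant inflow whose Nash flow from the empty network has infinitely many phases in a bounded interval. The function $\ell_t$ itself has infinitely many breakpoints.*

In particular, the phase-by-phase algorithm of [KS, CCL] need not terminate.

**Theorem 4.** *For every $\beta>0$ there are an acyclic network with constant inflow, a time $\theta^*$, and trajectories $\ell,\ell^1,\ell^2,\dots$ with $\ell^N(0)\to\ell(0)$ and*
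$$\frac{\max_{\theta\le\theta^*}\|\ell^N(\theta)-\ell(\theta)\|_\infty}{\|\ell^N(0)-\ell(0)\|_\infty^{\beta}}\longrightarrow\infty .$$
*The trajectory from the empty network also fails to be $\beta$-Hölder as a function of a single transit time.*

**Sources of ideas.** The potential in Section 3 is the duality gap of [CCO, OSV], rewritten and given a shorter monotonicity proof. Kaiser [Ka] studied the parametric dependence of thin flows on the inflow. The spiral in Section 5 is modelled on planar relay systems [F]. The mechanism in Section 6 is the one behind non-uniqueness for oblique reflection [M, BE] and for doubly perturbed paths [D]. What is new in these two sections is the exact realization by Nash flows.

## 2. Trajectories and patterns

An arc $e$ has tail $v$ and head $w$ unless stated otherwise.

### Thin flows

A pair $E^*\subseteq E'\subseteq E$ is *valid* if every node is reachable from $s$ in $E'$, and every arc of $E^*$ lies on an $s$–$t$ path of $E'$ and on no cycle of $E'$.

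A *thin flow* of value $u$ for $(E',E^*)$ consists of an $s$–$t$ flow $g$ of value $u$ on $E'$ and labels $\mu$ with $\mu_s=1$ and
$$\mu_w\le\begin{cases}g_e/\nu_e,&e\in E^*,\\ \max\{\mu_v,g_e/\nu_e\},&e\in E'\setminus E^*,\end{cases}$$
with equality whenever $g_e>0$. It is *normalized* if every $w\ne s$ has an entering arc with equality. We use two known facts about valid pairs.

- **(F1)** If $E'$ is acyclic and $u\ge0$, all normalized thin flows have the same labels [CCL, §3].
- **(F2)** If $u>0$, there is a thin flow with pointwise maximal labels. These labels are unique and positive ([Ko, Theorem 6.61] and [OSV, §2.2]).

### Trajectories

Following [OSV], we also allow *generalized networks*. These have a set $E^\infty$ of *free* arcs such that $(E,E^\infty)$ is valid. We use free arcs only in acyclic subnetworks of $G$. The steady-state direction for $u_0>0$ is the label vector given by (F2) for $(E,E^\infty)$.

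For $l\in\mathbb R^V$ put $y_e(l)=l_w-l_v-\tau_e$. An arc is

- *queued* if it is free or $y_e>0$;
- *tight* if it is not free and $y_e=0$;
- *inactive* otherwise.

Queued and tight arcs are *active*. The active arcs form an acyclic graph. The labeling $l$ is *feasible* if the pair (active arcs, queued arcs) is valid.

A **trajectory** is a locally absolutely continuous, nondecreasing $\ell$ with $\ell(0)$ feasible, for which some measurable $g$ satisfies the following.

- **(T1)** At every time, every node other than $s$ has an active entering arc.
- **(T2)** Almost everywhere, $\ell_s'=1$ and $g(\theta)$ is an $s$–$t$ flow of value $u(\theta)$.
- **(T3)** Almost everywhere, $0\le g_e\le\nu_e\ell_w'$, with $g_e=0$ on inactive arcs and $g_e=\nu_e\ell_w'$ on queued arcs.

We have $\ell_v'=\ell_w'$ at almost all times when $e$ is tight. So these are exactly the normalized thin flow conditions. By [CCL, §§2–3], the labels of every Nash flow form a trajectory starting at the distance labels of the empty network.

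Our examples need the converse for trajectories that start at the distance labels and have slopes bounded above and away from zero. Send flow into $e$ at rate $g_e(\theta)/\ell_v'(\theta)$ at time $\ell_v(\theta)$. By (T3), the volume $\nu_ey_e(\ell(\theta))^+$ solves the queue equation. Hence a particle entering at that time exits at $\max\{\ell_w,\ell_v+\tau_e\}$. By (T1), $\ell$ gives the earliest arrival times. Flow uses only active arcs and leaves them at time $\ell_w(\theta)$, so (T2) gives flow conservation. This is a Nash flow.

We use one more known fact.

- **(F3)** For constant positive inflow, a trajectory exists from every feasible labeling ([CCL, §4] and [OSV, §2.3]).

**Lemma 5.** *A trajectory is feasible at all times.*

*Proof.* Reachability from $s$ follows from (T1) and acyclicity. In particular, no active arc enters $s$.

Let $e=vw$ be queued at $\theta_0$. Let $\theta_1\le\theta_0$ be minimal with $\ell_w(\theta_1)=\ell_w(\theta_0)$. Then $e$ is queued at $\theta_1$. There is an active $w$–$t$ path at $\theta_1$. If $\theta_1=0$, this is feasibility of $\ell(0)$. Otherwise $e$ carries flow at times arbitrarily close to $\theta_1$, and being active is a closed condition.

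We show by induction along this path that its labels are constant on $[\theta_1,\theta_0]$ and its arcs stay active. Suppose $\ell_a$ is constant and $ab$ is the next arc. Then $ab$ stays active. No flow enters $a$, so $g_{ab}=0$. Whether $ab$ is queued or tight, this gives $\ell_b'=0$ almost everywhere. ∎

### Patterns

A *pattern* $C$ is a valid pair $(E',E^*)$ with $E'$ acyclic. Its queued, tight and inactive arcs are $E^*$, $E'\setminus E^*$ and $E\setminus E'$. Let $P_C$ be the polyhedron of triples $(u,\mu,g)$ such that:

- $u\ge0$, $\mu_s=1$, and $g$ is an $s$–$t$ flow of value $u$;
- (T3) holds with $\mu$ in place of $\ell'$;
- $\mu_v=\mu_w$ on tight arcs.

The projection of $P_C$ to the coordinate $u$ is a closed, possibly empty, interval $J_C$.

**Lemma 6.** *On $P_C$ we have $\mu=\mu_C(u)$ for an affine function $\mu_C$. Moreover $g_e\le u$ and $0\le\mu_v\le1+u/\min_e\nu_e$. If $u>0$, then $\mu>0$.*

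*Proof.* Points of $P_C$ are normalized thin flows, so $u$ determines $\mu$ by (F1). A function with a convex graph is affine. Acyclicity gives $g_e\le u$, and the bound on $\mu$ follows along active paths.

Let $u>0$ and $Z=\{v:\mu_v=0\}$. No flow enters a node of $Z$, so $s,t\notin Z$ and no flow leaves such a node. An active arc with tail in $Z$ therefore has its head in $Z$. If $Z\ne\emptyset$, some active arc enters $Z$ from outside. It is not tight, so it is queued. But its head has no active path to $t$, which contradicts validity. ∎

The set $\mathcal U$ of **critical rates** consists of

- the rate $0$,
- the finite endpoints of all intervals $J_C$, and
- the zeros of all nonconstant functions $\mu_{C,w}-\mu_{C,v}$ on $J_C$, for $v,w\in V$.

It is finite and does not depend on $\tau$. Let $M$ be a common Lipschitz constant of the functions $\mu_C$ in the maximum norm. Patterns of a spanning subnetwork are patterns of $G$, so the same $\mathcal U$ and $M$ serve for subnetworks.

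Write $C(\theta)$ for the pattern of $\ell(\theta)$. For almost every $\theta$,
$$u(\theta)\in J_{C(\theta)},\qquad \ell'(\theta)=\mu_{C(\theta)}(u(\theta)).\tag{1}$$

## 3. Steady states are robust

**Proposition 7.** *Fix a generalized network and $u_0>0$, with steady-state direction $\lambda$. For all sufficiently small $\varepsilon>0$, every trajectory with $|u-u_0|\le\varepsilon$ has a time $T<\infty$ such that*
$$u_0\in J_{C(\theta)}\quad\text{and}\quad\mu_{C(\theta)}(u_0)=\lambda\qquad\text{for almost all }\theta>T.\tag{2}$$
*If $\tau=0$ and $\ell(0)=0$, one can take $T=0$, also for trajectories defined only on a bounded interval.*

*Proof.* **Step 1: the direction $\lambda$.** Call an arc *falling* if it is not free and $\lambda_w<\lambda_v$. The flows $f$ for which $(\lambda,f)$ is a thin flow for $(E,E^\infty)$ form a nonempty polytope $\mathcal F$. It consists of the $s$–$t$ flows of value $u_0$ such that

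- $0\le f_e\le\nu_e\lambda_w$ on all arcs;
- $f_e=\nu_e\lambda_w$ if $e$ is free or $\lambda_w>\lambda_v$;
- $f_e=0$ if $e$ is falling.

Every node is reachable from $s$ without falling arcs. Indeed, suppose the set $Z$ of nodes not so reachable is nonempty, and take $f\in\mathcal F$. No flow enters $Z$, so $t\notin Z$ and no flow leaves $Z$. Multiply the labels and flows inside $Z$ by a factor slightly greater than one. All the conditions above are preserved, which contradicts maximality of $\lambda$.

**Step 2: the potential.** Choose $f\in\mathcal F$ minimizing $\sum_e f_e\tau_e/\lambda_w$. Put $c_e^*=f_e/\lambda_w\in[0,\nu_e]$ and
$$W(l)=\sum_{e\notin E^\infty}\bigl(\nu_ey_e(l)^+-c_e^*y_e(l)\bigr).$$
Every term is nonnegative. So $W(l)=0$ if and only if $c_e^*=\nu_e$ on all queued arcs and $c_e^*=0$ on all inactive arcs. This depends only on the pattern of $l$.

For a pattern $C$ define the linear form
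$$D_C(\mu)=\sum_{e\text{ queued}}(\nu_e-c_e^*)(\mu_w-\mu_v)-\sum_{e\text{ inactive}}c_e^*(\mu_w-\mu_v).$$
Along a trajectory, $(W\circ\ell)'=D_{C(\theta)}(\ell')$ almost everywhere.

Let $l$ be feasible with pattern $C$, and let $(u_0,\mu,g)\in P_C$. Put $c_e=g_e/\mu_w\in[0,\nu_e]$ and $\rho_v=\mu_v/\lambda_v>0$. Then
$$D_C(\mu)=\sum_e(c_e-c_e^*)(\mu_w-\mu_v)=\sum_e(c_e-c_e^*)\lambda_w(\rho_w-\rho_v)+\sum_e(c_e-c_e^*)\rho_v(\lambda_w-\lambda_v).$$
Each term of the last sum is nonpositive, because $f\in\mathcal F$. For the sum before it, use $1-z\le-\log z$, flow conservation and $\rho_s=1$. That sum equals
$$\sum_e g_e\Bigl(1-\frac{\rho_v}{\rho_w}\Bigr)-\sum_ef_e(\rho_w-\rho_v)\le u_0\log\rho_t-u_0(\rho_t-1)\le0 .$$
Hence $D_C(\mu)\le0$.

Suppose $D_C(\mu)=0$. Then $\rho=1$ at both ends of every arc with $g_e>0$, and $c_e=c_e^*$ whenever $\lambda_v\ne\lambda_w$. It follows that $g_e=c_e\lambda_w$ for all $e$ and that $g\in\mathcal F$. Also, the circulation $g-f$ is supported on arcs with $\lambda_v=\lambda_w$. Therefore
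$$W(l)=\sum_e(c_e-c_e^*)y_e(l)=\sum_e(g_e-f_e)\Bigl(\frac{l_w}{\lambda_w}-\frac{l_v}{\lambda_v}-\frac{\tau_e}{\lambda_w}\Bigr)=-\sum_e(g_e-f_e)\frac{\tau_e}{\lambda_w}\le0 .$$
Conversely, $W(l)=0$ makes $D_C$ vanish identically. Thus $D_C(\mu)<0$ if $W(l)>0$, and the equality conditions above hold if $W(l)=0$.

**Step 3: the potential reaches zero.** Take $\varepsilon$ so small that

- (i) no critical rate other than $u_0$ lies within distance $\varepsilon$ of $u_0$;
- (ii) $2M\varepsilon$ is less than every nonzero difference $|\lambda_w-\lambda_v|$.

By (i) and (1), $u_0\in J_{C(\theta)}$ almost everywhere. There are finitely many patterns. So, after decreasing $\varepsilon$, Step 2 gives $\delta_0>0$ such that $(W\circ\ell)'\le-\delta_0$ almost everywhere on $\{W\circ\ell>0\}$. Consequently $W(\ell(\theta))=0$ for all $\theta\ge T_1:=W(\ell(0))/\delta_0$.

**Step 4: falling arcs become inactive.** For almost every $\theta>T_1$, the equality conditions apply to $\mu=\mu_{C(\theta)}(u_0)$ and a corresponding flow $g$. On an active arc with $g_e>0$ we have $\rho_w=\rho_v$. An active arc with $g_e=0$ is tight, so $\mu_v=\mu_w$. It also has $\lambda_w\le\lambda_v$, because $g\in\mathcal F$. Thus
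$$\rho_w\ge\rho_v\text{ on active arcs, with equality unless the arc is falling.}\tag{3}$$
In particular $\rho\ge1$, so $\ell_v'\ge\lambda_v-M\varepsilon$ for every $v$.

Let $R$ be the set of endpoints of arcs with $f_e>0$. These arcs are active, since $W=0$. So each node of $R$ lies on an active $s$–$t$ path. As $\rho_s=\rho_t=1$, (3) gives $\rho=1$ on $R$. Hence $\ell_v'\le\lambda_v+M\varepsilon$ for $v\in R$.

For any other node $w$, take an $s$–$w$ path without falling arcs, and let $v$ be its last node in $R$. The later arcs have $f_e=0$. So $\lambda$ is constant along them, and they are not queued, since $W=0$. Thus $\lambda_w=\lambda_v$ and $\ell_w\le\ell_v+\sum_e\tau_e$.

Altogether, there is a constant $B$ with
$$|\ell_v(\theta)-\lambda_v\theta|\le M\varepsilon\theta+B\qquad(v\in V,\ \theta\ge T_1).$$
By (ii), all falling arcs are inactive after some time $T\ge T_1$. Then (3) gives $\rho\equiv1$, which is (2). If $\tau=0$ and $\ell(0)=0$, we can take $T_1=B=T=0$. ∎

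Theorem 1(c) follows from (1) and (2). By Lemma 5, we may restart the trajectory at a time after which $|u-u_0|\le\varepsilon$.

## 4. Uniqueness and continuity

### Uniqueness

It suffices to show that two trajectories that agree at some time also agree for a short while afterwards. Shift that time to $0$.

Form the *local network*: delete the inactive arcs, make the queued arcs free, and set all transit times to zero. On a short interval, $z=\ell-\ell(0)$ is a trajectory of this acyclic network, starting at $0$. Put $u_0=u(0+)$. For any given $\varepsilon>0$, we may shorten the interval so that $|u-u_0|\le\varepsilon$. We show that the local network and $u$ determine $z$.

If $u_0>0$, Proposition 7 gives (2) with $T=0$.

The same holds for $u_0=0$, with the following $\lambda$. Let $Z$ be the set of nodes reachable in the local network from the head of a free arc. Put $\lambda=0$ on $Z$ and $\lambda=1$ elsewhere. Take $\varepsilon$ satisfying (i), (ii) and $\kappa:=\varepsilon/\min_e\nu_e<1$. Whenever a queued arc enters $w$, we have $z_w'\le\kappa$. Induction in topological order gives two facts.

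- For $w\notin Z$ we have $z_w=\theta$. Indeed, all entering arcs are non-free and have tails outside $Z$, so (T1) gives $z_w\ge\theta$. Also $z_w'\le\kappa$ wherever $z_w>\theta$.
- For $w\in Z$ we have $z_w\le\kappa\theta$. Indeed, some entering arc is free or has its tail in $Z$, and this arc is queued wherever $z_w>\kappa\theta$.

So for $\theta>0$, every queued arc has its head in $Z$, and no tight arc joins $Z$ to its complement. Thus $(0,\lambda,0)\in P_{C(\theta)}$, which is (2).

In both situations, (1) and (2) give $\|z(\theta)-\theta\lambda\|_\infty\le M\varepsilon\theta$. By (ii),
$$z_w(\theta)-z_v(\theta)\text{ has the sign of }\lambda_w-\lambda_v\quad\text{if }\theta>0\text{ and }\lambda_w\ne\lambda_v.\tag{4}$$

**Case 1: $u_0$ is not critical.** By (i) and the definition of $\mathcal U$, the coordinates of $z'(\theta)=\mu_{C(\theta)}(u(\theta))$ are ordered exactly as those of $\lambda$, including ties. By (4), a non-free arc with $z_w'>z_v'$ is queued, and one with $z_w'<z_v'$ is inactive.

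Together with (T1) and (T3), this shows that $(z'(\theta),g(\theta))$ is a normalized thin flow of value $u(\theta)$ for the *initial* pattern $C(0)$. By (F1), $z'$ is determined almost everywhere.

**Case 2: $u_0$ is critical.** By tameness,
$$u(\theta)=(1-m(\theta))u_0+m(\theta)u_1,\qquad 0\le m\le1,$$
where $u_1>0$ is one of $u_0\pm\varepsilon$. If $m(\theta)>0$, then $u(\theta)$ is not critical, so by (i) the interval $J_{C(\theta)}$ contains both $u_0$ and $u_1$. Define
$$\sigma(\theta)=\int_0^\theta m,\qquad \hat z(\theta)=z(\theta)-(\theta-\sigma(\theta))\lambda .$$
Since $\mu_C$ is affine, (1) and (2) give, almost everywhere,
$$\hat z'(\theta)=m(\theta)\,\mu_{C(\theta)}(u_1),\tag{5}$$
read as zero when $m=0$. Hence $\hat z=\zeta\circ\sigma$ for a nondecreasing Lipschitz function $\zeta$ with $\zeta(0)=0$.

When $\sigma(\theta)>0$, the labelings $\hat z(\theta)$ and $z(\theta)$ have the same pattern. On arcs with $\lambda_v=\lambda_w$, their label differences coincide. On the other arcs, use (4), (ii) and the bound $\|\hat z-\sigma\lambda\|_\infty\le M\varepsilon\sigma$, which follows from (5).

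The Lipschitz map $\sigma$ sends null sets, and the set $\{m=0\}$, to null sets. So (5) and the chain rule show that $\zeta'=\mu_C(u_1)$ almost everywhere, where $C$ is the current pattern of $\zeta$. Thus $\zeta$ is a trajectory for the *constant* inflow $u_1$.

By Proposition 7, $\zeta(\sigma)=\sigma\lambda^1$, where $\lambda^1$ is the steady-state direction of the local network for $u_1$. Therefore
$$z(\theta)=(\theta-\sigma(\theta))\lambda+\sigma(\theta)\lambda^1 .$$
This proves uniqueness.

### Continuity and existence

Consider a sequence as in Theorem 1(b), for now with an arbitrary limit inflow $u$. On bounded intervals the $u^i$ are uniformly integrable, by the Dunford–Pettis theorem. By Lemma 6, so are $(\ell^i)'$ and $g^i$. Every subsequence therefore has a further subsequence along which both converge weakly in $L^1$ on bounded intervals, and $\ell^i$ converges locally uniformly to some $\bar\ell$.

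Condition (T1) is closed. Condition (T2) and the inequalities in (T3) pass to weak limits. On a compact set where $y_e(\bar\ell)$ is positive, or negative, the corresponding quantity for $\ell^i$ eventually has the same sign. So the equalities in (T3) pass to the limit too, and $\bar\ell$ is a trajectory.

For tame $u$, uniqueness gives $\bar\ell=\ell$, which proves (b). For existence, approximate $u$ by positive piecewise-constant inflows. These have trajectories by (F3) and Lemma 5, and we pass to a limit. This completes the proof of Theorem 1. ∎

Finally, let $u$ have locally bounded variation. Its right limits exist. Apply Banach's indicatrix theorem to the graph of $u$ with its jumps filled in. It shows that almost every level is crossed only finitely often on each bounded interval. For almost every $c>0$ this holds at all levels $a/c$ with $0<a\in\mathcal U$, and then $cu$ is tame.

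## 5. Infinitely many phases: proof of Theorem 3

All decimals in equalities below are exact. Put $r=0.99$, $P=0.18$ and $Q=0.15$, and fix an integer $L\ge100$. The inflow is $u=5r^2/4$. The network is the path $s,a,b,c,d,t$ with three chords.

| arc | capacity | transit time |
|---|---|---|
| $sa$ | $1$ | $0$ |
| $ab$ | $r$ | $0$ |
| $bc$ | $r^2$ | $0$ |
| $cd$ | $1$ | $0$ |
| $dt$ | $1/r$ | $0$ |
| $sc$ | $r^2P/(1-P)$ | $L/5$ |
| $bd$ | $Q$ | $(1-r)L+17/99$ |
| $at$ | $Q/(1+Q)$ | $(1-r^2)L+0.18$ |

The initial labels are zero. We parametrize by $\sigma=\ell_d$ and write dots for $\sigma$-derivatives. Condition (T3) keeps its form, and (T2) asks for a flow of value $u\dot\ell_s$.

**Four modes.** For $h=(h_1,h_2)\in\{0,1\}^2$, set
$$g_{sc}=Ph_1,\qquad g_{bd}=Qh_2,\qquad g_{at}=rQh_2,$$
$$g_{sa}=1-Ph_1+(1+r)Qh_2,\qquad g_{ab}=1-Ph_1+Qh_2,$$
$$g_{bc}=1-Ph_1,\qquad g_{cd}=1,\qquad g_{dt}=1+Qh_2 .$$
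This is a flow of value $1+(1+r)Qh_2$. Let $u\dot\ell_s$ be this value, and let $\dot\ell_w=g_e/\nu_e$ for the path arc $e$ entering $w$. All these slopes lie in $[0.8,1.3]$.

Each chord that carries flow satisfies $g_e=\nu_e\dot\ell_w$. So mode $h$ satisfies (T1)–(T3) as long as

- all path arcs are queued;
- $sc$ is queued if $h_1=1$ and inactive if $h_1=0$;
- $bd$ and $at$ are queued if $h_2=1$ and inactive if $h_2=0$.

Put $X=100r^2y_{sc}$ and $Y=100y_{at}$. Substitution gives
$$\dot X=20-18h_1-23.88h_2,\qquad \dot Y=100r\,\dot y_{bd}=-1+18h_1-15h_2.\tag{6}$$

**Two initial phases.** For $0\le\sigma\le L$, send flow $r^2$ along the path, with
$$(\dot\ell_s,\dot\ell_a,\dot\ell_b,\dot\ell_c,\dot\ell_d,\dot\ell_t)=(0.8,\ r^2,\ r,\ 1,\ 1,\ 1).$$
Queues grow on $sa,ab,bc$, and their delays reach at least $0.99$. The arcs $cd,dt$ are tight. The chords are inactive until $sc$ becomes tight at $\sigma=L$.

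For $L\le\sigma\le L+1$, use mode $(1,0)$, except that $\dot\ell_t=1$. Now $sc$ and $cd$ acquire queues. The arc $dt$ stays tight, with flow $1\le\nu_{dt}$.

Both $y_{bd}$ and $y_{at}$ increase during these two phases, and they reach zero exactly at $\sigma=L+1$. At that moment $(X,Y)=(2,0)$.

**The spiral.** From now on, (6) keeps $y_{at}=r\,y_{bd}$. We cycle through the following modes.

| mode | signs of $(X,Y)$ | $(\dot X,\dot Y)$ | ends when | length ÷ previous length |
|---|---|---|---|---|
| $(1,1)$ | $(+,+)$ | $(-21.88,\ 2)$ | $X=0$ | $2/21.88$ |
| $(0,1)$ | $(-,+)$ | $(-3.88,\ -16)$ | $Y=0$ | $2/16$ |
| $(0,0)$ | $(-,-)$ | $(20,\ -1)$ | $X=0$ | $3.88/20$ |
| $(1,0)$ | $(+,-)$ | $(2,\ 17)$ | $Y=0$ | $1/17$ |

The last column holds because the coordinate that returns to zero in a phase left zero at the start of the previous phase. Every ratio is positive and less than $1/5$. So there are infinitely many phases, of total length less than $1/4$. Each revolution is a copy of the previous one, scaled by
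$$q=97/743920 .$$

It remains to check that the path arcs stay queued.

- After $\sigma=L$, the delays on $sa,ab,bc$ change by less than $0.5\cdot1.25<0.99$.
- The delay on $cd$ grows at a rate above $0.16$ when $h_1=1$. It falls at a rate below $0.03$ when $h_1=0$.
- In the spiral, the delay on $dt$ grows at rate $0.1385$ when $h_2=1$. It falls at rate $0.01$ when $h_2=0$.

For $cd$ and $dt$, each stretch of decrease directly follows a longer stretch of faster growth. So these delays stay positive as well.

We have constructed a trajectory up to the accumulation time. Lemma 5 and (F3) extend it to all times, and it is the unique trajectory. During the spiral,
$$\frac{d\ell_t}{d\theta}=\frac{u}{\nu_{dt}+h_2\nu_{at}},$$
which alternates infinitely often between two values. ∎

## 6. An amplifier

We build a network in which each bump of an input signal multiplies a perturbation by $-\Gamma$, where the gain $\Gamma$ can be arbitrarily large.

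### The network

Fix an integer $K\ge2$ and $x\in(0,1)$ with $x^{2K}>1/2$. Define
$$S_{K+1}=0,\qquad S_i=x^{2i}(1+S_{i+1}),\qquad \Gamma=S_1,\qquad \delta=(1-x^2)/7 .$$
Downward induction gives $0<S_K<\dots<S_1\le K$. For fixed $K$, we have $\Gamma\to K$ as $x\to1$. Also $K\delta<(\log2)/7<1/10$ and $1-\delta>x$.

Fix further parameters $\gamma\in[0,\delta]$ and $w_0\ge0$. The network consists of the path
$$s,\ v_{-K},\dots,v_{-1},\ v_0,\ v_1,\dots,v_K,\ p,\ t,$$
whose arcs have transit time zero, together with several shortcuts.

| arc | capacity |
|---|---|
| path arc entering $v_i$, $i\ne0$ | $x^i$ |
| path arc entering $v_0$ | $1-\gamma$ |
| path arc $v_Kp$ | $x^{2K}$ |
| path arc $pt$ | $(1+x^2)/4$ |
| shortcut $v_ip$, $1\le i<K$ | $x^{2i}-x^{2i+2}$ |
| shortcut $v_0t$ | $(1-x^2)/4$ |
| shortcuts $sp$, $sv_0$, and $v_{-i}v_i$ for $1\le i\le K$ | $2$ |

**Warm-up.** On $[0,T]$, let a prescribed inflow of rate at least $3/2$ use only the path. The path capacities are below $3/2$ and strictly decreasing. So every path delay grows at a rate bounded below in terms of $K$ and $x$. There is therefore $T_0(K,x)$ such that all these delays exceed $5$ at time $T$ if $T\ge T_0$. Fix such a $T$.

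Choose the transit times of the shortcuts so that all are tight at time $T$, except that
$$y_{sv_0}(\ell(T))=-w_0/(1-\gamma).$$
These transit times are positive, and the shortcuts are inactive before $T$. So the warm-up is a trajectory from the empty network.

**The signal.** Write $\xi=\theta-T$. Let $\psi$ be Lipschitz on $[0,\bar\xi]\subseteq[0,1]$, with $\psi(0)=0$ and $|\psi'|\le\delta$. Put $\chi=\psi/(1-x^2)$, and let the inflow at time $T+\xi$ be $2+2\chi'(\xi)$.

**Lemma 8.** *Let $j,k$ be Lipschitz functions on $[0,\bar\xi]$ that vanish at $0$, with $0\le j'\le2\delta$ and $0\le k'\le\delta$. Suppose that*
$$j-k\ \le\ \psi\ \le\ j+\Gamma k+w_0-\gamma\xi .\tag{7}$$
*Suppose also that, almost everywhere, $k'=0$ where the left inequality is strict and $j'=0$ where the right one is strict. Then the following label increments from time $T$ extend the trajectory, where $1\le i\le K$:*
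$$\Delta\ell_{v_{-i}}=x^i(\xi+\psi-j-S_{i+1}k),\qquad \Delta\ell_{v_i}=x^i\bigl(\xi-(1+S_{i+1})k\bigr),$$
$$\Delta\ell_{v_0}=\frac{\xi+\psi-j-\Gamma k}{1-\gamma},\qquad \Delta\ell_s=\Delta\ell_p=\xi,\qquad \Delta\ell_t=4(\xi+\chi).$$

*Proof.* Let $g$ be the derivative of the following cumulative flows.

| arc | cumulative flow since $T$ |
|---|---|
| path arc entering $v_{-i}$, $0\le i\le K$ | $\xi+\psi-j-S_{i+1}k$ |
| path arc entering $v_i$, $1\le i\le K$ | $x^{2i}\xi-S_ik$ |
| $v_ip$, $1\le i\le K$ | $\nu_{v_ip}\,\xi$ |
| $v_0t$ | $(1-x^2)\xi+\psi$ |
| $pt$ | $(1+x^2)(\xi+\chi)$ |
| $sp$ | $\xi+(1+x^2)\chi$ |
| $sv_0$ | $j$ |
| $v_{-i}v_i$ | $(S_i-S_{i+1})k$ |

Flow is conserved at every inner node, and the total value is $2\xi+2\chi$. The rates in the first row exceed $3/4$, and those in the second exceed $2/5$. All other rates are nonnegative, since $|\chi'|\le1/7$.

All label slopes lie in $[1/3,5]$. So the path arcs stay queued, which gives (T1). The shortcuts $v_ip$ and $v_0t$ become queued immediately, because $\ell_{v_i}'\le x^i<1=\ell_p'$ and $\ell_{v_0}'<2<\ell_t'$. On all these arcs, the table gives $g_e=\nu_e\ell_w'$.

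The arcs in the last three rows satisfy $g_e\le2\ell_w'$. The arc $sp$ stays tight. Finally,
$$y_{v_{-i}v_i}=x^i(j-k-\psi),\qquad y_{sv_0}=\frac{\psi+\gamma\xi-w_0-j-\Gamma k}{1-\gamma}.$$
By the hypotheses, these arcs are never queued and carry flow only when tight. This proves (T2) and (T3). ∎

### Response to a bump

A *bump* of $\psi$ is an interval $[\xi^-,\xi^+]$ with $\psi(\xi^\pm)=0$ and a point $\xi^\circ$ in it, such that $\psi'\ge0$ before $\xi^\circ$ and $\psi'\le-\gamma$ after it. Put
$$H=\psi(\xi^\circ)+\gamma\xi^\circ-w_0 .$$

**Lemma 9.** *Suppose $j=k=k^-$ at the start of a bump, and*
$$\gamma\xi^\circ-w_0\le(1+\Gamma)k^-\le H.\tag{8}$$
*Then $j,k$ extend across the bump so as to satisfy (7) and the derivative conditions of Lemma 8. At its end,*
$$j=k=H-\Gamma k^- .\tag{9}$$

*Proof.* Before $\xi^\circ$, set
$$k=k^-,\qquad j=\max\{k^-,\ \psi+\gamma\xi-w_0-\Gamma k^-\}.$$
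After $\xi^\circ$, set
$$j=H-\Gamma k^-,\qquad k=\max\{k^-,\ j-\psi\}.$$
By (8), these formulas have the right initial values, agree at $\xi^\circ$, and give (9). We have $j'\in\{0,\psi'+\gamma\}$ on the first part and $k'\in\{0,-\psi'\}$ on the second. Each function increases only when its inequality in (7) is an equality.

On the first part, the right inequality of (7) holds by definition. The left one follows from $\psi\ge0$ and (8).

On the second part, the left inequality holds by definition. The right one follows from $\psi+\gamma\xi-w_0\le H=j+\Gamma k^-\le j+\Gamma k$. ∎

## 7. Non-uniqueness: proof of Theorem 2

Take $K=2$, $x=0.9$ and $\gamma=w_0=0$, with warm-up inflow $2$. The network has eight nodes, and $\Gamma=x^2+x^6>1$.

Add one more arc $v_2t$, of capacity $1$. Choose its transit time so that $y_{v_2t}=-2$ at time $T$. It is inactive during the warm-up, and Lemma 8 applies as long as it remains inactive.

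**The inflow.** Fix $0<\xi_0\le1/2$ and put $\xi_n=\xi_0/(n+1)$. Let $\varphi\in C^\infty(\mathbb R)$ be supported in $[0,1]$, rising monotonically to $1$ and then falling monotonically. For small $\varepsilon>0$ define
$$\psi(\xi)=2\varepsilon\Gamma^{-n}\,\varphi\Bigl(\frac{\xi-\xi_{n+1}}{\xi_n-\xi_{n+1}}\Bigr)\quad\text{on }[\xi_{n+1},\xi_n],\ n\ge0,$$
and $\psi=0$ elsewhere.

On the $n$th bump, the $m$th derivative of $\psi$ is $O(\varepsilon\Gamma^{-n}(n+2)^{2m})$. Hence $\psi$ is smooth, also at $0$, and it tends to zero in every $C^m$ norm as $\varepsilon\to0$. So for small $\varepsilon$ we have $|\psi'|\le\delta$, and the inflow $2+2\chi'(\theta-T)$ has the stated properties.

**A family of trajectories.** For $|\eta|\le(\Gamma-1)/(\Gamma+1)$, put
$$k_n=\varepsilon\Gamma^{-n}\bigl(1+(-1)^n\eta\bigr).$$
Then
$$0\le(1+\Gamma)k_{n+1}\le2\varepsilon\Gamma^{-n},\qquad k_n=2\varepsilon\Gamma^{-n}-\Gamma k_{n+1}.$$
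By Lemma 9, the $n$th bump takes $j=k=k_{n+1}$ to $j=k=k_n$.

Since $k_n\to0$, these pieces join to Lipschitz functions with $j(0)=k(0)=0$. Keep both equal to $k_0=\varepsilon(1+\eta)$ after $\xi_0$. For every $\eta$, Lemma 8 now gives a trajectory for the same inflow.

**The journey times differ.** Along this trajectory,
$$y_{v_2t}=-2+3.19\,\xi+4\chi+0.81\,k .$$
For small $\varepsilon$, this first vanishes at
$$\xi^*(\eta)=\frac{2-0.81\,\varepsilon(1+\eta)}{3.19}\in(1/2,1).$$
From there, continue the trajectory by (F3). By Lemma 6 its slopes stay bounded above and away from zero, so it is a Nash flow.

We have $\ell_t'=4$ for $1/2<\xi<\xi^*(\eta)$. Suppose this persisted slightly beyond $\xi^*(\eta)$. The queued arcs $pt$ and $v_0t$ have total capacity $1/2$, so they would carry the whole flow of value $2$. But $v_1v_2$ is queued, so $\ell_{v_2}'\le2/0.81<4$. Then $v_2t$ would become queued and carry positive flow, a contradiction.

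Thus $\ell_t$ determines $\xi^*(\eta)$, and hence $\eta$. ∎

## 8. No Hölder estimate: proof of Theorem 4

We feed the outflow of the spiral into the amplifier. Choose $K$ and $x$ so that $\Gamma>1$ and
$$(q/\Gamma)^\beta<q .\tag{10}$$

**The signal.** Take the network of Section 5, with $T:=L+1\ge T_0(K,x)$. Multiply its capacities and its inflow by a common factor $\kappa$. This does not change its labels.

As a function of arrival time, its outflow rate is first $\kappa r^2$ and then $\kappa$, until time $T$. During the spiral it is
$$\kappa\,(1/r+3h_2/23).$$
Choose $\kappa$ so that the mean over a revolution is $2$. Then $2/1.15<\kappa<2$. So the outflow exceeds $3/2$ before $T$, and during the spiral it equals $2+2\chi'$ with $|\chi'|<3/23<1/7$.

Measure arrival time by $\xi$, starting from $T$. Let revolution $n\ge0$ occupy $[\xi_n,\xi_{n+1}]$, and let $h_2$ switch from $1$ to $0$ at $\xi_n^\circ$. Put $\xi_\infty=\lim\xi_n$. Then $\xi_\infty-\xi_n=q^n\xi_\infty$. Each phase is less than a fifth of the previous one in $\sigma$-length, and $0.99\le\dot\ell_t\le1.14$. Therefore $\xi_\infty<1$ and
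$$\xi_\infty-\xi_n^\circ\ge3(\xi_\infty-\xi_{n+1}).\tag{11}$$

The signal $\psi=(1-x^2)\chi$ vanishes at each $\xi_n$. It rises until $\xi_n^\circ$ and then falls with a fixed slope $-\gamma$, where $0<\gamma\le\delta$. Use this $\gamma$ in the amplifier. Revolution $n$ is then a bump with $H=\gamma\xi_{n+1}-w_0$.

Identify the sink of the spiral network with the source of the amplifier. The combined network is acyclic and has constant inflow. Compose an amplifier trajectory with the arrival-time function of the shared node. By the chain rule in (T2) and (T3), this gives a trajectory of the combined network.

**The response.** Write $k_n=k(\xi_n)$, so that $k_0=0$. Put
$$D_n=\gamma(\xi_\infty-\xi_{n+1})=q^nD_0,\qquad \omega_n=\gamma\xi_\infty-w_0-(1+\Gamma)k_n .$$
By (11), condition (8) holds for bump $n$ if $D_n\le\omega_n\le3D_n$. In that case (9) reads
$$\omega_{n+1}=(1+\Gamma)D_n-\Gamma\omega_n .$$

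Let $\alpha=(1+\Gamma)/(q+\Gamma)\in(1,2)$. For $\varepsilon\ge0$, choose
$$w_0=\gamma\xi_\infty-\alpha D_0+\varepsilon>0 .$$
The recurrence then has the solution
$$\omega_n=\alpha D_n-\varepsilon(-\Gamma)^n .$$
For $\varepsilon=0$, the required bounds on $\omega_n$ hold for all $n$. For
$$\varepsilon=\varepsilon_N:=(\alpha-1)D_0\,(q/\Gamma)^N,$$
they hold for all $n\le N$. So Lemmas 8 and 9 describe both trajectories up to $\xi_N$. By (F3) and uniqueness, these are initial parts of the unique trajectories.

At $\xi_N$, the two values of $k$ differ by at least $\varepsilon_N(\Gamma^N-1)/(1+\Gamma)$. Since $\Delta\ell_{v_K}=x^K(\xi-k)$, the labels of $v_K$ differ by at least $c\,q^N$, with $c>0$ independent of $N\ge1$. This happens before the accumulation time of the spiral. By (10),
$$q^N/\varepsilon_N^\beta\to\infty .$$

Increasing $w_0$ by $\varepsilon_N$ amounts to increasing the transit time of the amplifier arc $sv_0$ by $\varepsilon_N/(1-\gamma)$. This proves the statement about transit times.

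For initial labelings, keep the network with $\varepsilon=0$ and restart at the labeling corresponding to $\xi=0$. Lower the label of $v_0$ by $\varepsilon_N/(1-\gamma)$. For large $N$, the new labeling is feasible and the amplifier's path delays still exceed $5$. The effect on $y_{sv_0}$ is the same as before, and $v_0t$ merely starts out queued. So the proof of Lemma 8 applies with the same increments, and the same lower bound follows. ∎
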